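\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Liouville exponents on quantum Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded positive steady states of the Fujita equation $\partial_tu+\Delta_\theta u=u^p$ on the quantum Euclidean space $\R^d_\theta$. For $d\le5$ and every $\theta\neq0$ we prove that a non-zero steady state exists if and only if $p$ is strictly larger than the Sobolev exponent $p_S$. No symmetry or decay is assumed. This is a noncommutative Gidas--Spruck theorem which, unlike the classical one, includes the critical exponent. It implies that for $p\le p_S$ all bounded global solutions with square integrable data decay. For $p<p_S$ the theorem holds for matrices of any size over $\R^d_\theta$. We show that in this form it is false in every even dimension $d\ge110$, where noncommutativity creates steady states below the Sobolev exponent.
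\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Two exponents govern the positive solutions of the equation
\begin{equation}\label{classical}
\partial_tu+\Delta u=u^p,\qquad t>0,\quad x\in\R^d,
\end{equation}
in which $p>1$ and $\Delta=-\sum_j\partial_j^2$. Fujita's exponent $p_F=1+2/d$ decides whether global solutions exist \cite{Fu}. The Sobolev exponent
$$p_S=\frac{d+2}{d-2}\qquad(p_S=\infty\text{ if }d=2)$$
decides whether they have to decay. Gidas and Spruck \cite{GS} proved that there is no positive steady state when $p<p_S$. For $p=p_S$ the positive steady states are the Aubin--Talenti functions \cite{CGS}, and for $p>p_S$ there are radial ones.

The Gidas--Spruck theorem is the basis of the a priori estimates for \eqref{classical}; see \cite{PQS,QS}. Its original proof rests on an integral identity going back to Obata \cite{Ob}, see also \cite{BV}. Later proofs use moving planes \cite{CL} or moving spheres \cite{LZ}. Quittner \cite{Q} extended it to time-dependent solutions. It depends on the underlying space: Garay and Novoa \cite{GN} recently showed that it fails on the lattice $\mathbb Z^d$.

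We consider this theorem on the quantum Euclidean space $\R^d_\theta$, whose coordinates satisfy $[X_j,X_l]=i\theta_{jl}$ for a real antisymmetric matrix $\theta$. Differential calculus and nonlinear evolution equations on this space were developed in \cite{MSX,Mc}, Sobolev inequalities in \cite{La}, and the sharp Hausdorff--Young inequality in \cite{QX}. Steady states for double-well potentials are the noncommutative solitons of \cite{GMS}. Durhuus, Jonsson and Nest \cite{DJN1,DJN2} constructed such solitons for large $\theta$. For small $\theta$ they excluded those which are rotationally symmetric or depend smoothly on $\theta$.

Our starting point is the work of McDonald, Ruzhansky, Shaimardan and Tulenov \cite{MRST} on
\begin{equation}\label{heat}
\partial_tu+\Delta_\theta u=u^p,\qquad 0\le u(t)\in L^\infty(\R^d_\theta).
\end{equation}
They asked whether critical exponents survive when the power map is not monotone and the space has no dilations, and proved that $p_F$ does. We treat the same question for $p_S$, that is, for the equation
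\begin{equation}\label{LE}
\Delta_\theta u=u^p,\qquad u\ge0.
\end{equation}
We also allow $u$ to be an $N\times N$ matrix over $L^\infty(\R^d_\theta)$. Jensen's inequality excludes solutions for $p\le d/(d-2)$. Beyond that range the classical methods break down: moving planes need monotonicity, the Obata identity needs the chain rule, and the Pohozaev identity needs dilations. Our results, Theorems \ref{main} and \ref{decay}, are as follows.
\begin{enumerate}
\item Let $d\le5$, $\theta\ne0$ and $N=1$. Then \eqref{LE} has a non-zero bounded solution \emph{if and only if} $p>p_S$. In particular, the Aubin--Talenti functions have no counterpart, however small $\theta$ is. For $p<p_S$ nonexistence holds for all $N$.
\item Let $d\le5$, $\theta\ne0$ and $p\le p_S$. Then every bounded global solution of \eqref{heat} with data in $L^2$ tends to zero. If $p<p_S$, it is $O(t^{-1/(p-1)})$.
\item Let $d=2N\ge110$ and let $\theta$ be a non-zero multiple of the standard symplectic matrix. Then \eqref{LE} has non-zero bounded $L^2$ solutions for all $p$ in an interval \emph{below} $p_S$. For $\theta=0$ there are none. So noncommutativity can lower the critical exponent.
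\end{enumerate}

In dimensions four and five the key step is the inequality
$$\kappa^{(2-p)_+}A^p-B^p\ge B^{p-1}(A-B)+(A-B)B^{p-1}\qquad(0\le B\le A\le\kappa B,\ 1<p\le3).$$
It replaces monotonicity, and lets us move spheres in the operator order with the help of a maximum principle modelled on Hamilton's principle for tensors \cite{Ha}. In dimension three we prove a tracial Obata identity, which uses a double operator integral from \cite{MRST}. The solutions in (3) come from a strict inequality between Sobolev constants, as in Brezis and Nirenberg \cite{BN}.

We leave open the range $d/(d-2)<p\le p_S$ for $N=1$ and $d\ge6$, except for $d=6$, $p=2$. By (3), a proof of the Gidas--Spruck theorem in all dimensions could not apply to matrix-valued solutions.

\section{Preliminaries}

\subsection{The algebra and its calculus}
The facts in this section are standard; see \cite{Fo,MSX,Mc}. The algebra $L^\infty(\R^d_\theta)$ is generated by the unitaries $U_\theta(s)=e^{i(s,X)}$. Put $\M_N=M_N(L^\infty(\R^d_\theta))$. After a rotation, $\theta$ is the direct sum of $n$ non-zero $2\times2$ blocks and a zero block of size $k=d-2n$. Then
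$$\M_N\cong L^\infty\big(\R^k;B(\mathcal F\otimes\mathbb C^N)\big),\qquad\mathcal F=L^2(\R^n).$$
Here $X_1,\dots,X_{2n}$ are multiples of the position and momentum operators, and the other $X_j$ are the coordinates of $y\in\R^k$. We call $a(y)$ a \emph{fibre} of $a$.

The translations $T_x$ send $X$ to $X+x$. Their generators $\partial_j$ satisfy $[X_j,a]=i\sum_l\theta_{jl}\partial_la$, and $\Delta_\theta=-\sum_j\partial_j^2$. For $x\in\R^{2n}$ the map $T_x$ is a unitary conjugation in each fibre. We write $\|\cdot\|$ for the operator norm, and call $a$ \emph{Lipschitz} if $\|\nabla a\|:=\sum_j\|\partial_ja\|<\infty$. In that case $y\mapsto a(y)$ is norm continuous. By a \emph{vector} we always mean a vector in one fibre. Inequalities between norm continuous elements can be tested on such vectors.

The trace $\tau$ is a multiple of $\int\Tr a(y)\,dy$, and $\|\cdot\|_r$ is the norm of the associated space $L^r$. For $N=1$ and $b\in L^1$ we have, weakly in every fibre,
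\begin{equation}\label{fourier}
\int_{\R^d}e^{-i(x,s)}T_xb\,dx=\tau\big(bU_\theta(s)^*\big)U_\theta(s).
\end{equation}
The heat semigroup is the average of $T_x$ against the Gaussian kernel. It satisfies
\begin{equation}\label{smoothing}
\|e^{-t\Delta_\theta}\|_{L^r\to L^s}\le C\min\big(t^{-d/2},t^{-k/2}\big)^{1/r-1/s},\qquad1\le r\le s\le\infty.
\end{equation}
The bound with $d$ is in \cite{Mc}. For the bound with $k$, use $\|a(y)\|\le\Tr|a(y)|$ when $r=1$, $s=\infty$, and interpolate.

\subsection{Coherent states}
Let $N=1$ and $\theta\neq0$. Let $c_1,\dots,c_n$ be the annihilation operators formed from $X_1,\dots,X_{2n}$, and let $\Omega\in\mathcal F$ be the vacuum. The Husimi function of a Lipschitz element $a$ is $\widetilde a(x)=\ip{\Omega}{(T_xa)(0)\Omega}$. If $a\ge0$, then $\tau(a)=\int\widetilde a$. Coherent states resolve the identity. Consequently there is a centred nondegenerate Gaussian probability measure $\gamma$ on $\R^{2n}$ such that every unit vector $\varphi$ has a probability measure $\mu_\varphi$ on $\R^d$ with
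\begin{equation}\label{husimi}
\int\widetilde a\,d\mu_\varphi=\int\ip{\varphi}{(T_xa)\varphi}\,d\gamma(x)\qquad\text{for all }a.
\end{equation}

\begin{lem}\label{compact}
Let $a$ and $a_j$ be positive Lipschitz elements of $\M_1$.
\begin{enumerate}[\rm(a)]
\item If $\|a_j\|+\|\nabla a_j\|$ is bounded, then a subsequence converges strongly in every fibre. Along it the powers $a_j^p$ and the Husimi functions converge as well.
\item $\|a\|\le C\|\nabla a\|+\sup\widetilde a$. Also $\|a\|\le\eta\|\nabla a\|+C_\eta\sup\widetilde a$ for every $\eta>0$.
\item $\widetilde{a^2}-\widetilde a^{\,2}\le C\|\nabla a\|^2$.
\end{enumerate}
\end{lem}
\begin{proof}
For a Schwartz vector $\psi$, the vectors $a_j(y)\psi$ are bounded in the form domain of the harmonic oscillator, which embeds compactly in $\mathcal F$. They are equicontinuous in $y$, and (a) follows.

By \eqref{husimi}, $\|\int T_xa\,d\gamma\|\le\sup\widetilde a$. This gives the first bound in (b). For the second, replace $\gamma$ by a concentrated dilate, which is at most $C_\eta\gamma$.

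Finally, $\|(a-\widetilde a(0))\Omega\|^2\le\sum_j\|c_ja\Omega\|^2=\sum_j\|[c_j,a]\Omega\|^2$. Applied to $T_xa$, this is (c).
\end{proof}

\section{Steady states on quantum Euclidean spaces}

\begin{definition}
A \emph{steady state} is an element $0\le u\in\M_N$ satisfying \eqref{LE} in the sense of distributions. We write $u_x=T_xu$.
\end{definition}

Thus $x\mapsto u_x$ is an operator-valued solution of $\Delta u_x=u_x^p$. A steady state is not invertible, so we estimate its derivatives relative to $u$ itself.

\begin{lem}\label{regular}
Let $u$ be a steady state.
\begin{enumerate}[\rm(a)]
\item If $d=2$ or $p\le d/(d-2)$, then $u=0$.
\item $u_x\le Ce^{C|x|}u$ for all $x\in\R^d$.
\item Let $\alpha$ be a multi-index, $r\ge1$ and $0<\eps\le1$. Then $\pm\partial^\alpha u\le C_\alpha u$ and $\pm\partial^\alpha\big((u+\eps)^r\big)\le C_{\alpha,r}(u+\eps)$.
\end{enumerate}
\end{lem}
\begin{proof}
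For a normal state $\rho$, the function $w(x)=\rho(u_x)$ satisfies
$$w^p\le\Delta w\le\|u\|^{p-1}w,$$
by Jensen's inequality. The first bound gives (a) by \cite[Theorem 8.4]{QS}. The classical Harnack inequality gives (b), with constants independent of $\rho$.

Suppose that the first bound in (c) holds for $|\alpha|\le l$. Put $V=u+\eps$. For $|\beta|\le l$ we then have $\partial^\beta V=V^{1/2}b_\beta V^{1/2}$, with $b_\beta$ bounded uniformly in $\eps$. For integer $r$, the second bound for $|\alpha|\le l$ follows from the Leibniz rule. Otherwise write $r=m-\sigma$, with an integer $m\ge2$ and $0<\sigma<1$. Then
$$V^r=c_\sigma\int_0^\infty s^{-\sigma}\,V(V+s)^{-1}V^{m-1}\,ds.$$
Each term obtained by differentiating $V(V+s)^{-1}V^{m-1}$ has the form $V^{1/2}bV^{1/2}$. Here $b$ is a product of factors $b_\beta$, factors $V$, and at least one factor $V(V+s)^{-1}$. Hence $\|b\|\le C\min(1,1/s)$, and the second bound follows again.

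Letting $\eps\to0$ gives $\pm\partial^\alpha(u^p)\le Cu$ for $|\alpha|\le l$. If $B_\mu$ is the kernel of $(\mu^2+\Delta)^{-1}$, then
$$\partial_j\partial^\alpha u=\int\partial_jB_\mu(x)\,T_{-x}\partial^\alpha(\mu^2u+u^p)\,dx.$$
For large $\mu$ the function $e^{C|x|}|\nabla B_\mu|$ is integrable. By (b), the first bound holds for $|\alpha|\le l+1$. This completes the induction.
\end{proof}

\section{Moving spheres in the operator order}

In this section we prove the following theorem.

\begin{thm}\label{spheres}
Let $d\in\{4,5\}$ and $d/(d-2)<p\le p_S$, or let $d=6$ and $p=2$. If $p=p_S$, assume that $N=1$ and $\theta\ne0$. Then every steady state is zero.
\end{thm}

We begin with the inequality from the introduction.

\begin{lem}\label{nonlinear}
Let $1<p\le3$, $\kappa\ge1$ and $0\le B\le A\le\kappa B$. Put $Z=A-B$. Then
$$\kappa^{(2-p)_+}A^p\ge B^p+B^{p-1}Z+ZB^{p-1}.$$
\end{lem}
\begin{proof}
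Adding $\eps>0$ to $A$ and $B$ preserves the hypothesis, so we may take them invertible. The L\"owner--Heinz inequality gives $\kappa^{(2-p)_+}A^{p-2}\ge B^{p-2}$. Multiply on both sides by $A=B+Z$, and drop the positive term $ZB^{p-2}Z$.
\end{proof}

For the rest of the section, $u\neq0$ is a steady state and $(d,p)$ is as in Theorem \ref{spheres}. For $\lambda>0$ consider the condition
\begin{equation}\label{Hl}
u_z\le e^{(d-2)t}u\qquad\text{whenever }|z|=2\lambda\sinh t.
\end{equation}
By Lemma \ref{regular}, $u_z\le(1+C|z|)u$ for $|z|\le1$. The functions $\rho(u_x)$ are superharmonic, so $u_{-z}\ge c|z|^{2-d}u$ for $|z|\ge1$. Equivalently, $u_z\le C|z|^{d-2}u$ for $|z|\geq1$. Since $e^t\ge\max(1+|z|/2\lambda,|z|/\lambda)$, condition \eqref{Hl} holds for small $\lambda$. If it held for all $\lambda$, then $u$ would be translation invariant and $u^p=0$. We fix the largest $\lambda$ for which it holds.

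Let $D=\{0<|x|<\lambda\}$. For $x\in D$ write $|x|=\lambda e^{-t}$ and $x^*=\lambda^2x/|x|^2$, and put
$$A(x)=e^{(d-2)t}u_{x^*},\qquad Z(x)=A(x)-u_x,\qquad K(x)=u_x^{p-1}.$$
Since $|x^*-x|=2\lambda\sinh t$, condition \eqref{Hl} gives $u_x\le A(x)\le e^{2(d-2)t}u_x$. The function $A$ is the Kelvin transform of $u_x$, so $\Delta A=e^{\delta t}A^p$ with $\delta=d+2-p(d-2)$. Put $\sigma=2(d-2)(2-p)_+$. By Lemma \ref{nonlinear},
\begin{equation}\label{Rpos}
\mathcal R:=\Delta Z-KZ-ZK\ge(e^{\delta t}-e^{\sigma t})A^p\ge0\qquad\text{in }D.
\end{equation}
Indeed, $\delta-\sigma=\delta$ when $p\ge2$, and $\delta-\sigma=3p-5$ when $d=5$ and $p<2$. Thus $\delta\ge\sigma$, with strict inequality if $p<p_S$.

We use the seminorm $|\psi|_u=\ip\psi{u\psi}^{1/2}$. By Lemma \ref{regular}, the forms of $Z$ and of its derivatives are bounded for $|\cdot|_u$, locally uniformly in $D$. Since $K(x)$ commutes with $u_x$, Lemma \ref{regular}(b) also gives $|K(x)\psi|_u\le C|\psi|_u$ for $|x|\le\lambda$.

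The next lemma replaces both the strong maximum principle and Hopf's lemma.

\begin{lem}\label{hopf}
For every $x_0\in D$ and $\eta>0$ there is $c>0$ such that
$$Z(x)\ge c\,(\lambda-|x|)\big(Z(x_0)-\eta u\big)\qquad\text{for all }x\in D.$$
\end{lem}
\begin{proof}
Let $\xi_s$ be Brownian motion with generator $-\Delta$, started at $x$. It almost surely avoids the origin. Let $\zeta$ be its exit time from the ball $\{|x|<\lambda\}$. Solve $\dot\Phi_s=K(\xi_s)\Phi_s$ with $\Phi_0=1$. By It\^o's formula and \eqref{Rpos}, the process $\ip{\Phi_s\psi}{Z(\xi_s)\Phi_s\psi}$, stopped at $\zeta$, is a nonnegative local supermartingale. Hence
$$\ip\psi{Z(x)\psi}\ge\mathbb E\big[\mathbf 1_{\{\zeta>s\}}\ip{\Phi_s\psi}{Z(\xi_s)\Phi_s\psi}\big].$$
By Gronwall's inequality, $|\Phi_s\psi-\psi|_u\le Cs|\psi|_u$ for $s\le\min(1,\zeta)$. Choose $s$ and $r$ small, depending only on $x_0$ and $\eta$. Then on the event $\{\zeta>s,\ |\xi_s-x_0|<r\}$ the integrand is at least $\ip\psi{(Z(x_0)-\eta u)\psi}$. By Hopf's lemma for the scalar heat equation, this event has probability at least $c(\lambda-|x|)$. The integrand is nonnegative everywhere, so the lemma follows.
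\end{proof}

Call a sequence of vectors $(\psi_j)$ \emph{null} if $|\psi_j|_u$ is bounded and $\ip{\psi_j}{Z(x)\psi_j}\to0$ for every $x\in D$. By Lemma \ref{hopf}, it is enough to check this at one point $x$.

\begin{lem}\label{null}
There is a null sequence with $|\psi_j|_u=1$. If $(\psi_j)$ is null and $x\in D$, then $\ip{\psi_j}{\mathcal R(x)\psi_j}\to0$, and the sequence $(K(x)\psi_j)$ is null.
\end{lem}
\begin{proof}
Suppose that $Z(x)\ge c(\lambda-|x|)u$ on $D$ for some $c>0$. Since $\lambda-|x|$ is comparable to $\tanh t$, we get $A\ge(1+c'\tanh t)u_x$. So \eqref{Hl} holds with $t-c''\tanh t$ in the exponent in place of $t$. For fixed $z$ we have $\lambda\,\partial t/\partial\lambda=-\tanh t$. Hence \eqref{Hl} holds for $\lambda e^{c''}$, contrary to maximality. Therefore there are $x_j\in D$ and $\psi_j$ with $|\psi_j|_u=1$ and $\ip{\psi_j}{Z(x_j)\psi_j}=o(\lambda-|x_j|)$. By Lemma \ref{hopf}, this sequence is null.

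Now let $(\psi_j)$ be null and let $|\varphi_j|_u$ be bounded. The functions $\ip{\varphi_j}{Z(\cdot)\psi_j}$ tend to zero pointwise, by the Cauchy--Schwarz inequality. They are locally bounded in $C^3$, so their Laplacians tend to zero too. Taking $\varphi_j=\psi_j$ and $\varphi_j=K(x)\psi_j$ gives $\ip{\psi_j}{\mathcal R(x)\psi_j}\to0$.

Since $\mathcal R\ge0$, it follows that $\ip{K\psi_j}{\mathcal R\psi_j}\to0$ at $x$. Insert the definition of $\mathcal R$. The terms containing $\Delta Z$ and $KZ$ tend to zero, as just shown. Hence $\ip{K\psi_j}{ZK\psi_j}\to0$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres}]
Let $(\psi_j)$ be any null sequence with $\inf_j|\psi_j|_u>0$. Along a subsequence, the limits
$$w(x)=\lim\ip{\psi_j}{u_x\psi_j},\qquad h(x)=\lim\ip{\psi_j}{u_x^p\psi_j}=\Delta w(x)$$
exist locally uniformly. We have $w(0)>0$ and $w(x)=e^{(d-2)t}w(x^*)$ on $D$. Hence $h(x)=e^{(d+2)t}h(x^*)$. Thus $w$ tends to zero at infinity, and $h$ is integrable. Since $w$ cannot be harmonic, $h(x_1)>0$ and $h(x_1^*)>0$ for some $x_1\in D$.

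If $p<p_S$, then \eqref{Rpos} and Lemma \ref{null} give $h(x_1^*)=0$, a contradiction. From now on $p=p_S\ge2$, $N=1$ and $\theta\ne0$.

\emph{Step 1: a null sequence of unit vectors.} The sequence $\varphi_j=K(x_1)\psi_j$ is null. It is bounded in norm, because $u_{x_1}^{2p-2}\le Cu$. Moreover,
$$\ip{\varphi_j}{u_{x_1}\varphi_j}\ip{\psi_j}{u_{x_1}\psi_j}\ge\ip{\psi_j}{u_{x_1}^p\psi_j}^2\to h(x_1)^2>0.$$
After normalisation, we obtain a null sequence of unit vectors $\varphi_j$ with $\inf_j|\varphi_j|_u>0$. Let $w$ and $h$ now denote the limits for this sequence.

\emph{Step 2: we may assume that $u^p\in L^1$.} By \eqref{husimi}, for every $R>0$,
$$\lim_j\int\widetilde u\,d\mu_{\varphi_j}=\int w\,d\gamma>0,\qquad\lim_j\int\Big(\int_{|x|<R}\widetilde{u^p}(z+x)\,dx\Big)d\mu_{\varphi_j}(z)\le\int h.$$
Since $\widetilde u$ is bounded, there is $c>0$ such that $\mu_{\varphi_j}\{\widetilde u\ge c\}\ge c$ for large $j$. So there is a point $z_R$ with
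$$\widetilde u(z_R)\ge c,\qquad\int_{|x|<R}\widetilde{u^p}(z_R+x)\,dx\le C,$$
where $c$ and $C$ do not depend on $R$. By Lemma \ref{compact}(a) and Fatou's lemma, a subsequence of $T_{z_R}u$ converges to a non-zero steady state whose $p$-th power has finite trace. We replace $u$ by this steady state, and choose $\lambda$ and $\varphi_j$ anew for it.

\emph{Step 3: contradiction.} The element $u^p\in L^1$ is the norm limit of $e^{-t\Delta_\theta}u^p$ as $t\to0$. By \eqref{smoothing}, it lies in the norm closure of the Schwartz class. So $y\mapsto u(y)$ is a continuous function with values in the compact operators, vanishing at infinity. The fibres containing the $\varphi_j$ therefore stay bounded. Passing to a weak limit, we find $y_0$ such that
$$\mathcal K=\{\varphi\in\mathcal F:Z(x)(y_0)\varphi=0\text{ for all }x\in D\}$$
contains a vector with $u(y_0)\varphi\ne0$. We work in the fibre $y_0$.

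By Lemma \ref{null} for constant sequences, the closed subspace $\mathcal K$ is invariant under $K(x)$ for $x\in D$. Hence it is invariant under $u_x$. On $\mathcal K$ we have $u_{x^*}=e^{-(d-2)t}u_x$. Thus $\mathcal K$ is invariant under every $u_x$, $x\in\R^d$, and the norm of $u_x|_{\mathcal K}$ tends to zero as $|x|\to\infty$.

Apply \eqref{fourier} with $b=u^p$. Since $\tau(bU_\theta(s)^*)\ne0$ for small $s$, the space $\mathcal K$ is invariant under $U_\theta(s)$ for small $s$. These unitaries act irreducibly on $\mathcal F$, so $\mathcal K=\mathcal F$. But $\|u_x(y_0)\|=\|u(y_0)\|>0$ for all $x\in\R^{2n}$, and $n\ge1$. This is a contradiction.
\end{proof}

\section{A trace identity in dimension three}

Lemma \ref{nonlinear} does not reach the exponents $3<p\le5$. For these we use the trace.

\begin{thm}\label{three}
Let $d=3$ and $3<p\le5$. If $p=5$, assume that $\theta\ne0$. Then every steady state in $\M_N$ is zero.
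\end{thm}

Let $u$ be a steady state and let $R$ be large. Repeated indices are summed. Put
$$\phi=(1+|X|^2/R^2)^{-1},\qquad\tau_R(a)=\tau(\phi a\phi),\qquad V=u+R^{-10},\qquad W=V^{p-1},$$
$$g_j=V^{-1/2}(\partial_jV)V^{-1/2},\qquad H_{ij}=V^{-1/2}(\partial_i\partial_jV)V^{-1/2},\qquad Q=g_jg_j,$$
$$F_j=V^{-1/2}\partial_j(V^p)V^{-1/2},\qquad\Gamma_j=V^{-1/2}\partial_j(V^{1/2}).$$
By Lemma \ref{regular}, the elements $g_j$, $H_{ij}$ and $F_j$ are bounded uniformly in $R$. The letter $L$ denotes any constant multiple of a power of $\log R$. We call an element \emph{tame} if it and each of its derivatives have norm at most $L$. Products of tame elements are tame.

\begin{lem}\label{tame}
The elements $V$, $W$, $W^{1/2}$, $g_j$, $H_{ij}$, $\Gamma_j$ and $V^{it}$ are tame, the last with bounds polynomial in $t\in\R$. If $a$ is tame and $b$ is Lipschitz, then
\begin{gather}
[\phi,a]=\phi r=r'\phi,\qquad\|r\|+\|r'\|\le L/R,\label{comm}\\
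|\tau_R(\partial_jb)|+|\tau_R([a,b])|\le LR^{-1}\|\phi b\phi\|_1.\label{almost}
\end{gather}
Moreover, $\tau_R(u^p)+\tau_R(W^2)\le CR^{1/2}$.
\end{lem}
\begin{proof}
For $V$, $W$ and $W^{1/2}$ use Lemma \ref{regular}(c). The same lemma gives, for $\alpha\neq0$,
$$\partial^\alpha(V+s)^{-1}=(V+s)^{-1}V^{1/2}\,b_s\,V^{1/2}(V+s)^{-1},\qquad\|b_s\|\le C_\alpha.$$
Insert this in $V^{-1/2}=\pi^{-1}\int_0^\infty s^{-1/2}(V+s)^{-1}ds$ and in $\partial^\alpha\log V=-\int_0^\infty\partial^\alpha(V+s)^{-1}ds$. Since $V\ge R^{-10}$, we obtain
$$\|\partial^\alpha(V^{-1/2})V^{1/2}\|+\|\partial^\alpha\log V\|\le C_\alpha\log R.$$
Writing $V^{1/2}=VV^{-1/2}$ gives the same bound for $V^{-1/2}\partial^\alpha(V^{1/2})$. Tameness now follows from the Leibniz and Duhamel formulas.

We have $\|X_j\phi\|\le R$ and $[\phi,a]=-R^{-2}\phi\,[|X|^2,a]\,\phi$, where
$$[|X|^2,a]=2[X_j,a]X_j+[X_j,[X_j,a]]=2X_j[X_j,a]-[X_j,[X_j,a]].$$
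This gives \eqref{comm}, and hence $[\phi^2,a]=\phi(r+r')\phi$. From $\partial_j\phi=-2R^{-2}\phi X_j\phi$ we get $\partial_j(\phi^2)=\phi\,O(R^{-1})\,\phi$ and $\Delta_\theta(\phi^2)=\phi\,O(R^{-2})\,\phi$. So \eqref{almost} holds.

Finally, $\tau_R(1)\le CR^3$. By the equation and H\"older's inequality,
$$\tau_R(u^p)=\tau(\Delta_\theta(\phi^2)u)\le CR^{-2}\tau_R(u)\le CR^{1-3/p}\tau_R(u^p)^{1/p}.$$
Thus $\tau_R(u^p)\le CR^{(p-3)/(p-1)}\le CR^{1/2}$. Also $W^2\le C(u^p+R^{-10})$.
\end{proof}

Define
$$S_{ij}=\tfrac12(g_ig_j+g_jg_i),\qquad\Lambda_{ij}=\tfrac12[g_i,g_j],\qquad Y_{ij}=H_{ij}-3S_{ij}+(\tfrac13W+Q)\delta_{ij}.$$
We write $H\cdot S=H_{ij}S_{ij}$, $|Y|^2=Y_{ij}^*Y_{ij}$, and so on. When $u$ is a scalar function, $Y$ is the trace-free tensor in Obata's identity and $\Lambda=0$.

\begin{lem}\label{obata}
As $R\to\infty$, we have $\|\phi g_j\|_2\le LR^{1/2}$, $\|\phi Q\|_2\le CR^{1/4}$, and
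\begin{gather}
\tau_R\big(|Y|^2+5|\Lambda|^2+2WQ-\tfrac23W^2\big)\to0,\label{ob1}\\
\tau_R\big(F_jg_j-2WQ-W^2\big)\to0.\label{ob2}
\end{gather}
\end{lem}
\begin{proof}
The map $D_ia=\partial_ia+[\Gamma_i,a]$ is a derivation. Since $g_i=\Gamma_i+\Gamma_i^*$,
$$D_i(V^{-1/2}bV^{-1/2})=V^{-1/2}(\partial_ib)V^{-1/2}-V^{-1/2}bV^{-1/2}g_i.$$
The element $e=V^p-u^p$ satisfies $0\le e\le CR^{-10}V$ and $\pm\partial_j^2e\le CV$. By Taylor's formula with step $R^{-5}$, it also satisfies $\pm\partial_je\le CR^{-5}V$. Therefore, up to errors of norm $O(R^{-5})$,
$$H_{ii}=-W,\quad D_ig_j=H_{ij}-g_jg_i,\quad D_iH_{ij}=-F_j-H_{ij}g_i,\quad D_iW=F_i-Wg_i.$$
These errors contribute $O(R^{-2})$ to $\tau_R$ in what follows.

Since $H_{ii}=-V^{-1}u^p\le0$, estimate \eqref{almost} gives
$$\sum_j\|\phi g_j\|_2^2=\tau_R(Q)\le-\tau_R(D_ig_i)\le LR^{1/2}\sum_j\|\phi g_j\|_2.$$
Hence $\|\phi g_j\|_2\le LR^{1/2}$. Put
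$$I=R^{1/2}+\sum_{i,j}\big(\|\phi H_{ij}\|_2^2+\|\phi g_ig_j\|_2^2\big),$$
and write $a\approx b$ if $|\tau_R(a-b)|\le LR^{-1/2}I^{1/2}$.

Let $b$ be a product of tame elements. Suppose that it contains one factor $g_l$ and, separately, one factor $H_{ij}$, $g_ig_j$ or $W$. By \eqref{comm}, we can move the two copies of $\phi$ in $\phi b\phi$ next to these two factors. The Cauchy--Schwarz inequality then gives $\|\phi b\phi\|_1\le LR^{1/2}I^{1/2}$. By \eqref{almost},
\begin{equation}\label{rule}
D_ib\approx0,\qquad[a,b]\approx0\quad\text{for tame }a.
\end{equation}
In particular, $|S|^2+|\Lambda|^2=g_iQg_i\approx Q^2$ and $g_ig_jg_ig_j\approx2|S|^2-Q^2$. Expanding $D_i(H_{ij}g_j)$, $D_i(g_ig_jg_j)$ and $D_i(Wg_i)$, we obtain
\begin{align}
|H|^2-2H\cdot S-F_jg_j&\approx0,\label{i1}\\
2H\cdot S-WQ-Q^2-2|S|^2&\approx0,\label{i2}\\
F_jg_j-2WQ-W^2&\approx0.\label{i3}
\end{align}
Adding \eqref{i1} and \eqref{i3} and subtracting twice \eqref{i2} gives
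$$|H|^2-6H\cdot S+2Q^2+4|S|^2-W^2\approx0.$$
Since $|Y|^2\approx|H|^2-6H\cdot S+9|S|^2-\frac13W^2-2WQ-3Q^2$, this says that
\begin{equation}\label{i4}
|Y|^2+5|\Lambda|^2+2WQ-\tfrac23W^2\approx0.
\end{equation}
Expressing $H$ through $Y$ in \eqref{i2} gives
\begin{equation}\label{i5}
Q^2\approx4|\Lambda|^2+\tfrac53WQ-2Y\cdot S.
\end{equation}

Put $J=R^{1/4}I^{1/2}$. By Lemma \ref{tame}, the quantities $\tau_R(W^2)$ and $\tau_R(WQ)$ are $O(J)$, as are all the errors. So \eqref{i4} gives $\tau_R(|Y|^2+|\Lambda|^2)=O(J)$. Then \eqref{i5} gives $\tau_R(Q^2)=O(J+J^{1/2}I^{1/2})$. Hence $I\le C(J+J^{1/2}I^{1/2})$, which means that $I\le CR^{1/2}$. All the errors are therefore $O(LR^{-1/4})$, and the lemma follows from \eqref{i3} and \eqref{i4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
As in \cite[Section 4]{MRST}, we write
$$\frac{\lambda^p-\mu^p}{\lambda-\mu}=(\lambda^{p-1}+\mu^{p-1})\Big(1+\Psi\big(\log\tfrac\lambda\mu\big)\Big),\qquad\Psi(s)=\frac{\sinh\frac{(p-2)s}2}{2\cosh\frac{(p-1)s}2\,\sinh\frac s2}.$$
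The function $\Psi$ is an even Schwartz function. Thus $\Psi(s)=\int\varkappa(t)e^{its}dt$ with $\varkappa$ even and Schwartz, and
$$F_j=Wg_j+g_jW+\int\varkappa(t)V^{it}(Wg_j+g_jW)V^{-it}\,dt.$$
Permuting factors cyclically by \eqref{rule}, we deduce from \eqref{ob2} that
$$\tau_R(W^2)=2\int\varkappa(t)\,\tau_R\big(V^{it}Wg_jV^{-it}g_j\big)\,dt+o(1).$$

Put $\xi_j=\phi W^{1/2}g_j$ and $\|\xi\|^2=\sum_j\|\xi_j\|_2^2$. By \eqref{comm}, $\|\xi\|\le LR^{1/2}$. Move one factor $W^{1/2}$ to the right end by \eqref{almost}, and commute $\phi$ with $V^{it}$ by \eqref{comm}. This gives
$$\tau_R\big(V^{it}Wg_jV^{-it}g_j\big)=\tau\big(V^{it}\xi_jV^{-it}\xi_j^*\big)+O\big(LR^{-1/2}\|\xi\|\big),$$
with polynomial dependence on $t$. At $t=0$ this yields $\|\xi\|^2\le|\tau_R(WQ)|+L\le CR^{1/2}$. So the error tends to zero. Let $\mathsf s$ be the self-adjoint operator $[\log V,\cdot\,]$ on $L^2$. Then \eqref{ob1} implies
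\begin{equation}\label{final}
\limsup_{R\to\infty}\ \ip{\xi_j}{(1-\tfrac23\Psi(\mathsf s))\xi_j}_{L^2}\le0.
\end{equation}
The inequality $\sinh(as)\le a\sinh s\cosh(as)$ for $a,s>0$ gives
$$1-\tfrac23\Psi(s)\ge1-\frac{p-2}3\cdot\frac{\cosh\frac{(p-2)s}2}{\cosh\frac{(p-1)s}2}.$$

If $p<5$, the right side is at least $(5-p)/3$, so $\|\xi\|\to0$. Multiplying $\xi_j$ on the right by $V^{1/2}$ and letting $R\to\infty$, we get $u^{p/2-1}\partial_ju=0$. Hence $u\,\partial_ju=0$ and $\partial_j(u^2)=0$. So $u$ is translation invariant, and $u=0$.

Let $p=5$. The right side is now at least $c\min(1,s^2)$. Since $|\lambda-\mu|\le\|V\|\min(1,|\log\frac\lambda\mu|)$ on the spectrum of $V$, \eqref{final} gives $\|[V,\xi_j]\|_2\to0$. Using \eqref{comm} and letting $R\to\infty$, we get $u^{3/2}[u,\partial_ju]=0$. The commutator is skew-adjoint and its compression to $\ker u$ vanishes. Hence $[u,\partial_ju]=0$.

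It remains to use $\theta\ne0$. The element $v=i[X_1,u]$ is a non-zero multiple of $\partial_2u$, and it commutes with $u$. Therefore $[X_1,e^{itu}]=t\,v\,e^{itu}$. Suppose that $vu\ne0$ in some fibre $y$, and work in that fibre. Choose $\chi\in C_c^\infty(0,\infty)$ and a Schwartz vector $\psi_0$ such that $\psi=\chi(u)\psi_0$ satisfies $\varphi:=v\psi\ne0$. Put $\varphi_t=e^{itu}\varphi$. Then
$$|\ip\varphi{\varphi_t}|=|t|^{-1}|\ip\varphi{[X_1,e^{itu}]\psi}|\le C/|t|,\qquad\|X_j\varphi_t\|\le C(1+|t|).$$
By the first bound, the operator $G=\int_0^R|\varphi_t\rangle\langle\varphi_t|\,dt$ has Hilbert--Schmidt norm at most $CR^{1/2}$. By the second bound and Jensen's inequality, $\ip{\varphi_t}{\phi^2\varphi_t}\ge c$ for $0\le t\le R$. Let $E$ be the spectral projection of $u$ for the support of $\chi$. Then $G=EGE$ and $E\le Cu^5$, so
$$cR\le\Tr(\phi^2G)\le CR^{1/2}\Tr(\phi E\phi)^{1/2}\le CR^{1/2}\Tr(\phi u^5\phi)^{1/2}.$$
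Thus $\liminf R^{-1}\Tr(\phi u^5\phi)>0$ in this fibre.

The set of such fibres is open, while $R^{-1}\tau_R(u^5)\to0$. By Fatou's lemma the set is empty. So $u\,\partial_2u=0$, and $u_x$ does not depend on $x_2$. For every normal state $\rho$, the function $\rho(u_x)$ is then a bounded superharmonic function of two variables, hence constant. Therefore $u=0$.
\end{proof}

\section{Existence of steady states}

\subsection{Above the Sobolev exponent}

\begin{thm}\label{super}
If $d\ge3$, $\theta\ne0$ and $p>p_S$, then $\M_1$ contains a non-zero steady state.
\end{thm}
\begin{proof}
If $k\ge3$ and $p\ge(k+2)/(k-2)$, take a bounded positive solution on $\R^k$ \cite[Theorem 9.1]{QS}. Otherwise put $q=p+1$ and $\eta=1/q'-1/q=(p-1)/q$. Then $2/d<\eta<2/k$, where $2/0=\infty$. By \eqref{smoothing}, the operator $G=\int_0^\infty e^{-t\Delta_\theta}dt$ maps $L^r$ to $L^s$ whenever $2/d<1/r-1/s<2/k$.

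We use the nonlinear power method. Start with a positive Schwartz element $f_0$ with $\|f_0\|_{q'}=1$. Put $u_j=Gf_j$ and $f_{j+1}=u_j^p/\|u_j\|_q^p$. The form $B(f,f')=\tau(fGf')$ is symmetric, positive and bounded on the self-adjoint part of $L^{q'}$. We have
$$B(f_j,f_j)\le\|u_j\|_q=B(f_{j+1},f_j)\le B(f_j,f_j)^{1/2}B(f_{j+1},f_{j+1})^{1/2}.$$
So $B(f_j,f_j)$ and $\|u_j\|_q$ increase to a common limit $\ell\in(0,\infty)$. Also $B(f_{j+1}-f_j,f_{j+1}-f_j)\to0$, and hence $\|u_{j+1}-u_j\|_q\to0$.

For $r>q'$ we have $\|f_{j+1}\|_r\le C\|u_j\|^{p-q/r}$. Taking $1/r$ slightly larger than $\eta$ gives $\|u_{j+1}\|\le C\|u_j\|^a$ with $0<a<1$. So $\|u_j\|$ is bounded, and by the equation $\Delta_\theta u_j=f_j$ so is $\|\nabla u_j\|$. Taking $r$ slightly larger than $q'$ gives $\|u_{j+1}\|_q\le C\|u_j\|^{a'}$ with $a'>0$. So $\|u_j\|\ge c>0$.

By Lemma \ref{compact}(b), there are points $z_j$ with $\widetilde u_j(z_j)\ge c'>0$. By Lemma \ref{compact}(a), along a subsequence $T_{z_j}u_j$ and $T_{z_j}u_{j+1}$ converge to the same $u\ne0$. It satisfies $\Delta_\theta u=\ell^{-p}u^p$, so a multiple of $u$ is a steady state.
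\end{proof}

\subsection{Below the Sobolev exponent}

\begin{thm}\label{sub}
Let $n\ge55$ and $d=2n$, and let $\theta$ be a non-zero multiple of the standard symplectic matrix. There is $\eps>0$ such that, for $p_S-\eps<p\le p_S$, the algebra $\M_n$ contains a non-zero steady state belonging to $L^2$.
\end{thm}

We first reduce \eqref{LE} to an equation on a graph. Here $\Delta_\theta$ is a positive multiple of $\mathcal L=\sum_j[c_j^*,[c_j,\cdot\,]]$, so it suffices to solve $\mathcal Lu=u^p$.

Let $\mathcal F_m$ be the $m$-particle space. Its dimension is $w_m=\binom{m+n-1}{n-1}$. Put $v_m=w_m-w_{m-1}$, with $w_{-1}=0$. The map
$$\sum_jc_j^*\otimes e_j:\mathcal F\to\mathcal F\otimes\mathbb C^n$$
is injective and commutes with every $c_j^*$. Let $P_m$ be the projection onto the image of $\mathcal F_m$, which lies in $\mathcal F_{m+1}\otimes\mathbb C^n$. Let $Q_m$ be the projection onto the orthogonal complement of the range of $P_{m-1}$ in $\mathcal F_m\otimes\mathbb C^n$, with $P_{-1}=0$.

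Let $U(n)$ act in the usual way on $\mathcal F$ and by the conjugate representation on $\mathbb C^n$. By Pieri's rule, the ranges of $P_{m-1}$ and $Q_m$ are inequivalent irreducible representations. So the operators commuting with $U(n)$ and with the number operator are exactly
$$u=\sum_{m\ge0}(f_mP_m+g_mQ_m).$$
The map $\mathcal L$ preserves this class.

For projections $E,E'$ from this list, at levels $l$ and $l+1$, put $c(E,E')=\sum_j\|E'c_j^*E\|_{HS}^2$. Then $\sum_{E'}c(E,E')=(l+n)\Tr E$ and $\sum_Ec(E,E')=(l+1)\Tr E'$. Also $c(P_m,Q_{m+2})=0$. Using $mw_m=(m+n-1)w_{m-1}$, we find
$$c(P_m,P_{m+1})=(m+n+1)w_m,\quad c(Q_m,P_m)=v_m,\quad c(Q_m,Q_{m+1})=(n-1)(m+n+1)w_m.$$
Thus $\mathcal L$ is the Laplacian of a weighted ladder graph. In this subsection we use the trace $(n-1)!\Tr$. For real $f_m,g_m$, the energy and the norms are then
\begin{align*}
\frac{\E(u)}{(n-1)!}&=\sum_m(m+n+1)w_m\big[(f_{m+1}-f_m)^2+(n-1)(g_{m+1}-g_m)^2\big]+v_m(f_m-g_m)^2,\\
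\frac{\|u\|_r^r}{(n-1)!}&=\sum_mw_m|f_m|^r+\big((n-1)w_m+v_m\big)|g_m|^r.
\end{align*}

Let $\mathcal D$ be the Hilbert space of pairs of sequences which tend to zero and have finite energy. Put $q=p_S+1=2n/(n-1)$ and $S=\inf_{\mathcal D}\E(u)/\|u\|_q^2$. The limit problem at large scales is $S_\infty=\inf\E_\infty/\mathcal N_\infty^{2/q}$, where
\begin{align*}
\E_\infty&=\int_0^\infty\sigma^n\big(f'^2+(n-1)g'^2\big)+(n-1)\sigma^{n-2}(f-g)^2\,d\sigma,\\
\mathcal N_\infty&=\int_0^\infty\sigma^{n-1}\big(|f|^q+(n-1)|g|^q\big)\,d\sigma.
\end{align*}

\begin{lem}\label{limit}
If $n\ge55$, then $S_\infty$ has a minimiser with $f\ge g\ge0$ and $f\not\equiv g$.
\end{lem}
\begin{proof}
Put $\kappa=(n-1)/2$ and $(f,g)=\sigma^{-\kappa}(F,G)(\log\sigma)$. Let $\E_0(F)=\int_\R F'^2+\kappa^2F^2$. Then
$$\E_\infty=\E_0(F)+(n-1)\E_0(G)+(n-1)\int_\R(F-G)^2,\qquad\mathcal N_\infty=\int_\R|F|^q+(n-1)|G|^q.$$
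This is a translation invariant subcritical problem on $H^1(\R)^2$. It has a minimiser by the usual concentration-compactness argument, and we may take $F,G\ge0$.

Write $F=a+(n-1)b$ and $G=a-b$, so that $a\ge0$. Then
$$\E_\infty=n\E_0(a)+n(n-1)\E_0(b)+n^2(n-1)\int b^2,$$
which does not change when $b$ is replaced by $|b|$. The function $\Phi(x)=|a+x|^q-|a-x|^q$ is convex on $[0,\infty)$ and vanishes at zero. So $\Phi((n-1)x)\ge(n-1)\Phi(x)$, which says that this replacement does not decrease $\mathcal N_\infty$. Afterwards $F\ge|G|$, and we replace $G$ by $|G|$.

Let $s_0=\inf\E_0(F)/\|F\|_q^2$. The infimum over pairs with $F=G$ is $n^{1/n}s_0$. By scaling, the infimum over pairs with $G=0$ is $(1+\frac4{n-1})^{1-1/2n}s_0$. The second is smaller, because
$$\Big(n-\frac12\Big)\log\frac{n+3}{n-1}\le\Big(n-\frac12\Big)\frac{4(n+1)}{(n+3)(n-1)}\le4<\log n.$$
Hence $F\not\equiv G$.
\end{proof}

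\begin{lem}\label{strict}
If $n\ge55$, then $S<S_\infty$.
\end{lem}
\begin{proof}
Put $\delta=f-g$, and scale the minimiser of Lemma \ref{limit} so that
\begin{equation}\label{ode}
-(\sigma^nf')'+(n-1)\sigma^{n-2}\delta=\sigma^{n-1}f^{q-1},\qquad-(\sigma^ng')'-\sigma^{n-2}\delta=\sigma^{n-1}g^{q-1}.
\end{equation}
Then $\E_\infty=\mathcal N_\infty$. The equations for $F$ and $G$ are asymptotically linear at $\pm\infty$, with decay rates at least $\kappa$. So $F$, $G$ and their first three derivatives are $O(e^{-(\kappa-1)|t|})$. This justifies the integrations by parts and the error bounds below.

Put $\sigma_m=m+\frac n2+\frac1n$. Up to factors $1+O(\sigma_m^{-2})$,
\begin{align*}
(n-1)!\,(m+n+1)w_m&=(\sigma_m+\tfrac12)^n,\\
(n-1)!\,w_m&=\sigma_m^{n-1}-\tfrac{n-1}n\sigma_m^{n-2},\\
(n-1)!\,v_m&=(n-1)\big(\sigma_m^{n-2}-\tfrac{n^2-4}{2n}\sigma_m^{n-3}\big).
\end{align*}
Take $f_m=f(\sigma_m/\ell)$ and $g_m=g(\sigma_m/\ell)$, with $\ell$ large. The midpoint rule gives
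\begin{align*}
\ell^{1-n}\E(u)&=\E_\infty-\frac{(n-1)(n^2-4)}{2n\ell}\int\sigma^{n-3}\delta^2+O(\ell^{-2}),\\
\ell^{-n}\|u\|_q^q&=\mathcal N_\infty-\frac{n-1}{n\ell}\int\sigma^{n-2}(f^q-g^q)+O(\ell^{-2}).
\end{align*}
It therefore suffices to show that
$$\beta:=\frac{n^2-4}4\int\sigma^{n-3}\delta^2-\frac1q\int\sigma^{n-2}(f^q-g^q)>0.$$

Multiply the equations \eqref{ode} by $f'$ and $g'$ respectively, subtract, and integrate. This gives
$$\frac n2\int\sigma^{n-1}(f'^2-g'^2)-\int\sigma^{n-2}\delta\big((n-1)f'+g'\big)=\frac{n-1}q\int\sigma^{n-2}(f^q-g^q).$$
Multiplying the sum of the equations by $\delta/\sigma$ gives
$$\int\sigma^{n-1}(f'^2-g'^2)-\int\sigma^{n-2}\delta(f'+g')+(n-2)\int\sigma^{n-3}\delta^2=\int\sigma^{n-2}\delta\,(f^{q-1}+g^{q-1}).$$
Subtract the first identity from $n/2$ times the second. The left side becomes
$$\frac{n-2}2\int\sigma^{n-2}\delta\delta'+\frac{n(n-2)}2\int\sigma^{n-3}\delta^2=\frac{n^2-4}4\int\sigma^{n-3}\delta^2.$$
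Consequently
$$\beta=n\int\sigma^{n-2}\Big[(f-g)\frac{f^{q-1}+g^{q-1}}2-\frac{f^q-g^q}q\Big]d\sigma.$$
The bracket is the error in the trapezoidal rule for the strictly convex function $t^{q-1}$ on $[g,f]$. It is positive where $f>g$, so $\beta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
We write $u_m$ for either $f_m$ or $g_m$. Summing differences from $m$ to infinity gives, for $m\ge1$,
\begin{equation}\label{radial}
u_m^2\le Cm^{1-n}\E_{\ge m}(u),\qquad u_m^2\le Cm^{1/2-n}\|u\|_2\,\E(u)^{1/2},
\end{equation}
where $\E_{\ge m}$ is the tail of the sum defining $\E$.

\emph{Step 1: compactness.} Suppose that $u$ vanishes for $m<m_0$. Its piecewise linear interpolant satisfies $\E_\infty\le(1+C/m_0)\E(u)$. It differs from the piecewise constant interpolant by at most $|u_{m+1}-u_m|$, and
$$\sum_m m^{n-1}|u_{m+1}-u_m|^q\le Cm_0^{-1}\E(u)^{q/2}.$$
Hence $\E(u)\ge(S_\infty-o(1))\|u\|_q^2$ as $m_0\to\infty$. Together with \eqref{radial}, this shows that $S>0$.

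Now let $u^j$ be a minimising sequence for $S$ with $\|u^j\|_q=1$ and weak limit $u$. Put $\rho^j=u^j-u$, which tends to zero pointwise. By the Brezis--Lieb lemma \cite{BL},
$$\|u\|_q^q+\|\rho^j\|_q^q\to1,\qquad S\ge S\|u\|_q^2+S_\infty\|\rho^j\|_q^2+o(1).$$
By Lemma \ref{strict}, $\|\rho^j\|_q\to0$, and then $\E(\rho^j)\to0$. So normalised minimising sequences are precompact in $\mathcal D$. The nonnegative minimisers with $\E=1$ form a non-empty compact set $\Sigma$. They solve $\mathcal Lu=S^{q/2}u^{q-1}$, and they are strictly positive because the graph is connected.

\emph{Step 2: decay.} Consider a family of nonnegative elements which is bounded in $\mathcal D$ and satisfies $(\mathcal Lu)_m\le u_m/m$ for $m\ge m_0$. We claim that $u_m\le Cm^{2-n}$ uniformly.

Let $b_m=m^{2-n}$ and $b'_m=m^{-1}$ in both components. Then $\mathcal Lb=(n-2+o(1))b/m$, and likewise for $b'$. Enlarge $m_0$ so that $\mathcal Lb>b/m$ and $\mathcal Lb'>b'/m$ for $m\ge m_0$. Choose $C$ with $u\le Cb$ at $m_0$. The ratio $(u-Cb)/b'$ tends to zero, by \eqref{radial}. At a positive maximum of this ratio with $m>m_0$ we would have $\mathcal L(u-Cb)>(u-Cb)/m$, which is impossible. This proves the claim.

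By compactness and \eqref{radial}, $u_m^{q-2}=o(1/m)$ uniformly on $\Sigma$. So the claim applies to $\Sigma$, and $M_0=\sup_\Sigma\|u\|_2^2$ is finite. This proves the theorem for $p=p_S$.

\emph{Step 3: smaller exponents.} For $2<r<q$, maximise $\|u\|_r$ on the convex set
$$\mathcal C=\{u\in\mathcal D:\E(u)\le1,\ \|u\|_2^2\le M_0+1\}.$$
By \eqref{radial}, $\mathcal C$ is compact in $L^r$. So there is a maximiser $u^{(r)}\ge0$. It satisfies
$$\alpha_r\mathcal Lu^{(r)}+\mu_ru^{(r)}=(u^{(r)})^{r-1},$$
with multipliers $\alpha_r,\mu_r\ge0$, each of which vanishes unless its constraint is active. Pairing with $u^{(r)}$ shows that the multipliers are bounded.

Let $r\uparrow q$ along any sequence. The set $\mathcal C$ is bounded in $L^2\cap L^\infty$, so $\|u\|_r\to\|u\|_q$ uniformly on it. Since $\Sigma\subset\mathcal C$, the $u^{(r)}$ form a minimising sequence for $S$. Along a subsequence, $u^{(r)}\to u\in\Sigma$, $\alpha_r\to\alpha$ and $\mu_r\to\mu$. In the limit, $\mu u=(1-\alpha S^{q/2})u^{q-1}$. As $u$ is positive and not constant, $\mu=0$ and $\alpha>0$.

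Thus $\mathcal Lu^{(r)}\le C(u^{(r)})^{r-1}$ for $r$ near $q$. We have $(n-\frac12)(q-2)/2>1$. So the second bound in \eqref{radial} gives $(u_m^{(r)})^{r-2}=o(1/m)$, uniformly for $r$ near $q$. By Step 2 and dominated convergence, $\|u^{(r)}\|_2^2\to\|u\|_2^2\le M_0$. Hence $\mu_r=0$ eventually.

Since the sequence was arbitrary, $\mu_r=0$ for all $r$ close to $q$. A multiple of $u^{(r)}$ then solves \eqref{LE} with $p=r-1$, when tested against finite matrices in the occupation number basis. These are dense in the Schwartz class, so it is a steady state.
\end{proof}

\begin{rem}
Suppose that $\theta=0$ and $u\in\M_N\cap L^2$ is a steady state. The Pohozaev identity gives $\big(\frac d{p+1}-\frac{d-2}2\big)\tau(u^{p+1})=0$. So for $p<p_S$ the solutions in Theorem \ref{sub} owe their existence to $\theta\ne0$.
\end{rem}

\section{Liouville-type results}

We can now state the analogue of the Gidas--Spruck theorem.

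\begin{thm}\label{main}
Let $1<p<\infty$.
\begin{enumerate}[\rm(i)]
\item If $2\le d\le5$ and $p<p_S$, then for every $\theta$ and $N$ the only steady state in $\M_N$ is zero.
\item If $3\le d\le6$, $p=p_S$ and $\theta\ne0$, then the only steady state in $L^\infty(\R^d_\theta)$ is zero.
\item If $d\ge3$, $p>p_S$ and $\theta\ne0$, then $L^\infty(\R^d_\theta)$ contains a non-zero steady state.
\item In every even dimension $d\ge110$, the conclusion of {\rm(i)} fails for $N=d/2$, the standard symplectic $\theta$, and all $p<p_S$ sufficiently close to $p_S$.
\end{enumerate}
In particular, if $d\le5$ and $\theta\ne0$, then $L^\infty(\R^d_\theta)$ contains a non-zero steady state if and only if $p>p_S$.
\end{thm}
\begin{proof}
Parts (i) and (ii) follow from Lemma \ref{regular}(a) and Theorems \ref{spheres} and \ref{three}. Parts (iii) and (iv) are Theorems \ref{super} and \ref{sub}.
\end{proof}

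We finish with the consequence for the evolution equation. Mild solutions are understood as in \cite[Section 5]{MRST}.

\begin{thm}\label{decay}
Let $2\le d\le5$, $\theta\ne0$ and $1<p\le p_S$, with $p$ finite. Let $u\ge0$ be a global mild solution of \eqref{heat} with $u(0)\in L^2\cap L^\infty$ and $\sup_t\|u(t)\|<\infty$. Then $\|u(t)\|\to0$ as $t\to\infty$. If $p<p_S$, then $\|u(t)\|=O(t^{-1/(p-1)})$.
\end{thm}
\begin{proof}
The map $a\mapsto a^p$ is Lipschitz in $L^2$ on norm bounded sets of positive operators. By standard semilinear theory, $u$ is a strong $L^2$ solution for $t>0$. The energy
$$E(t)=\tfrac12\sum_j\|\partial_ju\|_2^2-\tfrac1{p+1}\tau(u^{p+1})$$
satisfies $E'=-\|\partial_tu\|_2^2$.

We recall Levine's argument \cite{Le} that $E\ge0$. The function $y=\frac12\|u\|_2^2$ satisfies $y'\ge-(p+1)E$ and $-E'\ge y'^2/2y$. If $E$ were negative at some time, then $-E/y^{(p+1)/2}$ would be nondecreasing from then on. Hence $y'\ge cy^{(p+1)/2}$, and $y$ would blow up. This is impossible, so $E\ge0$ and $\int_1^\infty\|\partial_tu\|_2^2\,dt<\infty$.

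By Duhamel's formula and the gradient bound for the heat kernel,
\begin{equation}\label{grad}
\|\nabla u(t)\|\le C\sup_{t-\rho^2\le s\le t}\big(\rho^{-1}\|u(s)\|+\rho\|u(s)\|^p\big),\qquad0<\rho^2\le t.
\end{equation}
Suppose that $\|u(t_j)\|\ge c>0$ with $t_j\to\infty$. By \eqref{grad} and Lemma \ref{compact}, suitable translates $T_{z_j}u(t_j)$ converge along a subsequence to some $v\ne0$. For $0\le s\le1$ we have $\|u(t_j+s)-u(t_j)\|_2\to0$. So $T_{z_j}u(t_j+s)\to v$ as well. Integrating \eqref{heat} over $[t_j,t_j+1]$, we find that $v$ is a steady state. This contradicts Theorem \ref{main}. Hence $\|u(t)\|\to0$.

Now let $p<p_S$, and suppose that $t\|u(t)\|^{p-1}$ is unbounded. The doubling lemma \cite[Lemma 5.1]{PQS} provides times $t_j\to\infty$ with the following property. If $M_j=\|u(t_j)\|$ and $\rho_j=M_j^{-(p-1)/2}$, then $t_j>2j\rho_j^2$, and $\|u(t)\|\le CM_j$ for $|t-t_j|\le j\rho_j^2$. By the first part, $\rho_j\to\infty$. By \eqref{grad}, $\|\nabla u(t)\|\le CM_j/\rho_j=o(M_j)$ for $|t-t_j|\le(j-1)\rho_j^2$. Put
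$$w_j(s,x)=M_j^{-1}\,\widetilde{u(t_j+\rho_j^2s)}(\rho_jx).$$
These functions are uniformly bounded for $|s|\le j-1$. By Lemma \ref{compact}(c), the variance of $u(t)/M_j$ in coherent states tends to zero uniformly. Hence
$$\partial_sw_j+\Delta w_j=w_j^p+o(1).$$
By Lemma \ref{compact}(b), $\sup_xw_j(0,x)\ge1-o(1)$. After translation, a subsequence converges to a non-zero bounded nonnegative solution of \eqref{classical} on $\R\times\R^d$. By Quittner's theorem \cite{Q}, no such solution exists for $p<p_S$. This contradiction completes the proof.
\end{proof}

\begin{rem}
At $p=p_S$, Theorem \ref{decay} is false for $\theta=0$. In dimension five, the Aubin--Talenti functions are bounded steady states in $L^2$.
\end{rem}

\end{document}
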